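\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{prob}{Problem}[section]
\newtheorem*{thA}{Theorem A}
\newtheorem*{thB}{Theorem B}
\newtheorem*{coro}{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Y}{\mathfrak{Y}}

\begin{document}

\title{$C^r$--closing for flows on surfaces without contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the $C^r$ Closing Lemma, for every $r\le\infty$, at each point of a flow on a closed orientable surface whose forward or backward basin is locally dense. Nothing is assumed about the singularities, the derivative or the combinatorics. On the non--orientable surface of genus four we prove it for flows with two hyperbolic singularities and no circuits, except possibly for countably many asymptotic directions.
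\end{abstract}

\maketitle

\section{Introduction}

We study the following question. For $r\ge2$ it is open even on the torus.

\begin{prob}[$C^r$ Closing Lemma on surfaces]\label{prob}
Let $X$ be a $C^r$ vector field on a closed surface and let $p$ be a regular non--wandering point. Is $X$ a $C^r$--limit of vector fields for which $p$ is periodic?
\end{prob}

Pugh \cite{Pu} settled the case $r=1$. For larger $r$, the positive results known to us are of three kinds; see also the survey \cite{AZ}.

The first kind restricts the combinatorics. Gutierrez treated rotation numbers of unbounded type on the torus \cite{G86}, and Carroll \cite{Ca} sharpened this. Gutierrez \cite{G00} then treated orientable surfaces, for flows with finitely many singularities and for almost every associated interval exchange.

The second kind is specific to the torus. Lloyd \cite[Proposition 1]{Ll} proved closing when the singularities are hyperbolic and the black cells are co-directed. He showed that this applies to $C^4$ fields of bounded type with zero divergence at the saddles.

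The third kind restricts the derivative. Gutierrez and Pires \cite{GP} proved closing on every closed surface when the singularities are hyperbolic and the return maps to small transversal segments are infinitesimal contractions.

There are also obstructions. A perturbation supported near $p$ may fail to close \cite{G87}, and so may a twist along a transversal circle \cite{Ca}. On a non--orientable surface, a one--parameter family of twists can leave the phase portrait unchanged \cite{GP05}.

Here we remove the contraction hypothesis in two settings. Theorem A concerns orientable holonomy. Of the assumptions of \cite{GP} it keeps only one topological consequence, the local density of the basin of $p$, and it allows an arbitrary singular set. It also extends Lloyd's proposition to every genus. In particular, closing holds for all topologically transitive flows on orientable surfaces. Theorem B concerns non--orientable recurrence, which first occurs in genus four \cite{G78,G78b}. It applies to a class of flows none of which is contracting.

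Several ideas below have earlier sources. Creating connections one at a time is the method of Peixoto \cite{Pe} and of \cite{GP}. Completing a return map by plateaus is done in \cite{Ll}. Finding a tower free of singularities is the principle of \cite{Ca,G00}. Counting lattice points in a strip follows McMullen's treatment of interval exchanges with zero flux \cite{Mc}. Twists of non--wandering flows appear in \cite{Yo}.

We do not solve Problem \ref{prob}. On orientable surfaces we say nothing about points at which neither basin is locally dense. In genus four we do not know whether the exceptional set of Theorem B is empty. For other flows with non--orientable holonomy we add nothing to \cite{GP}.

\section{Statement of the results}

Let $M$ be a closed connected Riemannian surface, let $1\le r\le\infty$, and let $\X^r(M)$ be the space of $C^r$ vector fields with the $C^r$ topology. Transversal segments are compact and are identified with intervals. A \emph{quasiminimal set} is the closure of a non--trivial recurrent trajectory.

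\begin{defi}
A field $X\in\X^r(M)$ is \emph{closable} at $p$ if every neighborhood of $X$ contains a field with a periodic trajectory through $p$. It is \emph{locally closable} at $p$ if, for all neighborhoods $V$ of $p$ and $\mathcal V$ of $X$, some $Y\in\mathcal V$ with $Y-X$ supported in $V$ has a periodic trajectory meeting $V$.
\end{defi}

If $Y_n\to X$ and $Y_n$ has a periodic point $p_n\to p$, then $X$ is closable at $p$: push $Y_n$ forward by diffeomorphisms which take $p_n$ to $p$ and tend to the identity in $C^\infty$. Thus locally closable implies closable. The set of points at which $X$ is locally closable is closed.

\begin{defi}
A regular point $p$ has a \emph{dense basin} if one of the sets $\{x:p\in\omega(x)\}$, $\{x:p\in\alpha(x)\}$ is dense in a neighborhood of $p$. The field $X$ is \emph{orientable at $p$} if there is a transversal segment through $p$ such that every arc of trajectory from the segment to itself has orientation--preserving holonomy.
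\end{defi}

On an orientable surface, $X$ is orientable at every regular point.

\begin{thA}
Let $X\in\X^r(M)$, $1\le r\le\infty$, and let $p$ be a regular point with a dense basin. If $X$ is orientable at $p$, then $X$ is locally closable at $p$.
\end{thA}

\begin{coro}
If $M$ is orientable, every $X\in\X^r(M)$ is locally closable at each regular point in the interior of its non--wandering set.
\end{coro}

The contraction property implies that the non--trivial recurrent points concerned have dense basins \cite[Corollary 6.2 and the proof of Proposition 6.3]{GP}. So, on orientable surfaces, Theorem A contains the main theorem of \cite{GP}. By the example of \cite{G87}, ``has a dense basin'' cannot be replaced by ``is non--trivially recurrent''.

Suppose next that all singularities of $X$ are hyperbolic saddles.

\begin{defi}
A \emph{path} of $X$ is a curve, parametrized by arc length, which follows trajectories in the direction of the flow. It may enter a saddle along a stable separatrix and leave along an unstable one. A \emph{circuit} is a closed path of positive length.

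Closing a path $\gamma$ by a shortest geodesic gives a class $[\gamma]\in H_1(M;\R)$. The set $A(X)$ of \emph{asymptotic cycles} is the convex hull of all limits of $[\gamma_n]/\ell(\gamma_n)$, where the lengths $\ell(\gamma_n)$ tend to infinity.
\end{defi}

This is a variant of Schwartzman's notion \cite{Sc}. The set $A(X)$ is non--empty, compact and convex. On the non--orientable surface of genus four, $H_1(M;\R)\cong\R^3$, and a field with hyperbolic singularities has at least two of them. If it has exactly two, both are saddles.

\begin{thB}
Let $M$ be the non--orientable closed surface of genus four. There is a countable family $\mathcal E$ of rays in $H_1(M;\R)$, none contained in a rational plane, with the following property. Let $X\in\X^r(M)$, $1\le r\le\infty$, have exactly two singularities, both hyperbolic, and no circuit. Unless $A(X)$ is contained in a ray of $\mathcal E$, the field $X$ is closable at every point of its quasiminimal set.
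\end{thB}

No condition is imposed on the eigenvalues at the saddles. The return maps of these fields are bijections up to finite sets, so they are never contractions.

Uncountably many rays occur in Theorem B. Examples come from the fully flipped exchanges of three arcs whose squares are the minimal Arnoux--Rauzy maps. These are parametrized by the irrational part of the Rauzy gasket \cite{HP,DHS}. One suspends such an exchange and splits its singularity into two saddles joined by a connection. A circuit would confine the recurrence to a surface of genus at most three, where it is orientable \cite{G78b}, and the square would not be minimal. By the computation in Lemma \ref{periods}, a ray determines the lengths of the arcs up to countably many choices. These examples are not used in the proofs.

\section{Preliminaries}

We use two classical results.

\begin{teo}[Maier, Markley; see \cite{Ma}]\label{markley}
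A flow on a closed surface has finitely many quasiminimal sets. On the non--orientable surface of genus $g$ it has at most $(g-1)/2$.
\end{teo}

\begin{teo}[{\cite[Theorem 2.6.1]{NZ}}]\label{limit}
If all singularities are hyperbolic, the limit set of a semitrajectory is a singularity, a periodic trajectory, a graph containing a closed chain of saddle connections, or a quasiminimal set.
\end{teo}

We also use the standard construction of transversal circles \cite[Chapter 4]{PM}. There is one through each non--trivial recurrent point. Moreover, suppose that an arc of trajectory with orientation--preserving holonomy joins the endpoints of a transversal segment and does not meet its interior. Then the segment can be closed up along the arc to a transversal circle. The return map of this circle is that of the segment with its endpoints identified.

Let $\Theta$ be a transversal circle, or a finite disjoint union of transversal segments, for $Y\in\X^r(M)$. We write $P$ for the first return map to $\Theta$, restricted to the points $x$ such that neither $x$ nor $P(x)$ is an endpoint. It is a homeomorphism between open sets. We write $G\subset\Theta\times\Theta$ for the closure of its graph. A \emph{cycle} is a sequence $z_0,\dots,z_q=z_0$, $q\ge1$, with $(z_j,z_{j+1})\in G$ for all $j<q$.

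\begin{lem}[Twist]\label{twist}
Let $B$ be an open interval in the interior of $\Theta$, let $z\in B$, and let $\mathcal V$ be a neighborhood of $Y$. There is a continuous family $Y^t\in\mathcal V$, $|t|\le1$, with $Y^0=Y$, such that $Y^t-Y$ is supported in the interior of an arbitrarily thin flow box ending at $\overline B$, and the return map of $Y^t$ is $g_t\circ P$. Here $g_t$ is a continuous family of increasing homeomorphisms, equal to the identity outside $B$, and
\[
g_{-t}(x)\le x\le g_t(x)\quad(t\ge0,\ x\in B),\qquad g_{-1}(z)<z<g_1(z).
\]
\end{lem}

\begin{proof}
Take a thin flow box ending at $\Theta$, with transversal coordinate $x$. Choose a smooth field $W$ with $dx(W)>0$ on the part of the box over $B$. Choose a smooth function $\varphi\ge0$, supported in the interior of that part and positive somewhere on the trajectory ending at $z$. Put $Y^t=Y+t\epsilon\varphi W$ with $\epsilon>0$ small. The trajectories of $Y^t$ still cross the box, and along them $x$ varies with the sign of $t$.
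\end{proof}

\begin{lem}\label{cycle}
Suppose that $G$ has a cycle. If the cycle contains an endpoint of $\Theta$, suppose also that the negative semitrajectory of each endpoint returns to $\Theta$, first doing so at an interior point. Then there are fields arbitrarily $C^r$--close to $Y$, differing from $Y$ only in a given neighborhood of $\Theta$, which have a periodic trajectory meeting $\Theta$.
\end{lem}

\begin{proof}
Pass to a subcycle whose points are distinct. Around each interior point $z_j$ place a twist $g^j_t$. Take the intervals disjoint, and the twists so small that any combination of them is an allowed perturbation. For $x,y$ close enough to $z_j$, the intermediate value theorem gives $t$ with $g^j_t(y)=x$.

Choose $x_j\in\operatorname{dom}(P)$ with $(x_j,P(x_j))$ very close to $(z_j,z_{j+1})$. If $z_{j+1}$ is an endpoint, the backward return map is continuous near $z_{j+1}$. Then $z_j$ is an interior point, and we may take $x_j=P^{-1}(x_{j+1})$. If $z_{j+1}$ is an interior point, choose the parameter of its twist so that $P(x_j)$ is sent to $x_{j+1}$. The points $x_j$ now form a periodic orbit of the perturbed return map.
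\end{proof}

\section{$C^r$--closing results for orientable holonomy}

The first lemma replaces the finiteness of the singular set by the finiteness of the genus.

\begin{lem}\label{pieces}
Let $\Sigma=[a,b]$ be a transversal segment whose return map $P$ is locally increasing and has dense range. There are points $a=c_0<\dots<c_d=b$ and continuous nondecreasing maps $F_i:[c_{i-1},c_i]\to\Sigma$ such that:
\begin{itemize}
\item[(a)] the images of the $F_i$ are non--degenerate intervals with disjoint interiors, and they cover $\Sigma$;
\item[(b)] if $F_i$ is not constant on any neighborhood of $z$ in $[c_{i-1},c_i]$, then $(z,F_i(z))\in G$.
\end{itemize}
\end{lem}

\begin{proof}
Cut $M$ along $\Sigma$. The return arcs become disjoint arcs from one side of the slit to the other. Call two of them parallel if they coincide, or if they bound a rectangle together with a subsegment of each side. The rectangle may contain singularities. Disjoint arcs in a compact surface with two marked boundary points fall into finitely many isotopy classes, and disjoint isotopic arcs are parallel. So there are finitely many classes of parallel arcs. Let $D_1,\dots,D_d$ be their sets of initial points.

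An arc that starts or ends between two parallel arcs lies in their rectangle, and so belongs to their class. Hence the convex hulls of the $D_i$ are disjoint, and so are the convex hulls $J_i$ of the sets $P(D_i)$. Disjoint arcs crossing a rectangle are ordered, so $P$ is monotone on $D_i$. It is increasing there because it is locally increasing.

Since the range of $P$ is dense, the intervals $\overline{J_i}$ cover $\Sigma$ and $P(D_i)$ is dense in $J_i$. Number the $D_i$ from left to right and choose the $c_i$ so that $D_i\subset[c_{i-1},c_i]$. Then $P|_{D_i}$ extends to a continuous nondecreasing map $F_i$ of $[c_{i-1},c_i]$ onto $\overline{J_i}$. This map is locally constant off $\overline{D_i}$, which gives (b).
\end{proof}

Put $\Delta=\{c_0,\dots,c_d\}$, and define $F$ on $\Sigma\setminus\Delta$ by $F=F_i$ on $(c_{i-1},c_i)$. The \emph{orbit} of $x$ is the sequence $x,F(x),\dots$, stopped if it reaches $\Delta$. It is \emph{finite} if it is stopped or is eventually periodic. An infinite orbit consists of distinct points, and its \emph{itinerary} is the sequence of the intervals $(c_{i-1},c_i)$ that it visits. The \emph{critical values} are the $d+1$ endpoints of the images of the $F_i$.

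A periodic orbit of $F$ that passes through a plateau need not come from the flow. The next two lemmas produce cycles of $G$.

\begin{lem}\label{finite}
If all critical values have finite orbits, then $G$ has a cycle.
\end{lem}

\begin{proof}
Let $S$ be the union of $\Delta$ and these orbits. Then $F_i(S\cap[c_{i-1},c_i])\subset S$ for every $i$. A component $K=(u,v)$ of $\Sigma\setminus S$ lies in the image of exactly one $F_i$. The interval $F_i^{-1}(K)$ misses $S$, so it lies in a component $K'$. Define $\psi_K:\overline K\to\overline{K'}$ by
\[
\psi_K(u)=\max F_i^{-1}(u),\qquad \psi_K(y)=\min F_i^{-1}(y)\quad(u<y\le v).
\]
This map is nondecreasing, and $(\psi_K(y),y)\in G$ by Lemma \ref{pieces}(b).

The map $K\mapsto K'$ of a finite set has a periodic point. The corresponding composition $\Psi$ of maps $\psi_K$ is a nondecreasing self--map of a compact interval. It fixes $\sup\{y:\Psi(y)\ge y\}$, and this fixed point gives a cycle.
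\end{proof}

\begin{lem}\label{accum}
If some infinite orbit has only finitely many accumulation points, then $G$ has a cycle.
\end{lem}

\begin{proof}
Consider the finite non--empty set of pairs $(z,\sigma)$ such that the orbit accumulates at $z$ from the side $\sigma$. Let $F_i$ be the branch defined on that side of $z$. It is not constant on any one--sided neighborhood on that side, since otherwise two points of the orbit would have the same image. Hence $(z,F_i(z))\in G$, and the orbit accumulates at $F_i(z)$ from the side $\sigma$. A periodic point of the map $(z,\sigma)\mapsto(F_i(z),\sigma)$ gives a cycle.
\end{proof}

\begin{proof}[Proof of Theorem A]
We may assume that $p$ is not periodic and, reversing time if necessary, that $\{x:p\in\alpha(x)\}$ is dense near $p$. Let $V$ and $\mathcal V$ be open neighborhoods of $p$ and $X$.

The basin is an invariant $G_\delta$ set, so it is residual in every small transversal segment through $p$. Choose such a segment $\Sigma=[a,b]\subset V$ with $a$ and $b$ in the basin and on distinct trajectories. The negative semitrajectories of $a$ and $b$ first return to $\Sigma$ at interior points. If $\Sigma$ is small, Lemma \ref{pieces} applies to its return map.

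Fix a flow box $R\subset V$ ending at $\Sigma$. Let $\mathcal U$ be the set of $Y\in\mathcal V$ such that $Y-X$ is supported in the interior of $R$ and the time coordinate of $R$ has positive derivative along $Y$. The return map of $Y\in\mathcal U$ is $h_Y\circ P$, where $h_Y$ is an increasing homeomorphism of $\Sigma$. The maps $h_Y\circ F_i$ satisfy Lemma \ref{pieces} for $Y$, with the same set $\Delta$. The negative semitrajectories of $a$ and $b$ are unchanged up to their first return.

Choose $Y\in\mathcal U$ for which the number of critical values with finite orbit is largest. From now on $F$ and $G$ refer to $Y$. By Lemma \ref{cycle}, it suffices to show that $G$ has a cycle. Suppose that it has none.

By Lemmas \ref{finite} and \ref{accum}, some critical value has an infinite orbit $x_0,x_1,\dots$ with infinitely many accumulation points. Its itinerary is not eventually periodic. Indeed, if the itinerary had eventual period $q$, each sequence $(x_{n+kq})_k$ would be eventually monotone, and there would be at most $q$ accumulation points. Consequently,
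\begin{equation}\label{distinct}
x_n\text{ and }x_m\text{ have different itineraries whenever }n\ne m.
\end{equation}

Let $S$ be the union of $\Delta$ and the finite orbits of critical values. Choose an accumulation point $z\notin S$ of $(x_n)$, and an open interval $B\ni z$ disjoint from $S$. Lemma \ref{twist} gives fields $Y^t\in\mathcal U$ and homeomorphisms $g_t$.

The twist does not change the finite critical orbits. By maximality, the orbit $x_k(t)$ of the critical value $g_t(x_0)$ under $g_t\circ F$ is infinite for every $t$. In particular it never meets $\Delta$. By induction on $k$, the point $x_k(t)$ depends continuously on $t$ and stays in one component of $\Sigma\setminus\Delta$. So $y_k=x_k(1)$ has the same itinerary as $x_k$. Since the branches are nondecreasing, another induction gives
\[
y_k\ge g_1(x_k)\ge x_k\qquad(k\ge0).
\]
As $g_1(z)>z$, there are two points of the orbit near $z$ with $x_n<x_m<g_1(x_n)\le y_n$. We claim that
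\[
x_{n+k}\le x_{m+k}\le y_{n+k}\qquad(k\ge0).
\]
If this holds for $k$, the two outer points lie in the same interval $(c_{i-1},c_i)$, and hence so does the middle one. Applying $F_i$ and using $F_i(y_{n+k})\le y_{n+k+1}$ gives the claim for $k+1$. Thus $x_n$ and $x_m$ have the same itinerary, contrary to \eqref{distinct}.
\end{proof}

\begin{proof}[Proof of the Corollary]
Let $p$ be such a point. By Baire's theorem, recurrent points are dense near $p$. If periodic points accumulate at $p$, there is nothing to prove. Otherwise a neighborhood of $p$ is covered by quasiminimal sets. These are finite in number by Theorem \ref{markley}, so there are regular points $q$ arbitrarily close to $p$ which are interior to one of them. A recurrent trajectory is dense near such a point $q$, so $q$ has a dense basin. By Theorem A, $X$ is locally closable at these points, and therefore at $p$.
\end{proof}

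\section{Topological dynamics in genus four}

For the rest of the paper, $M$ is the non--orientable surface of genus four. Thus $H^1(M;\Z)\cong\Z^3$, and $H_1(M;\Z/2)$ has dimension four. Let $\Y^r\subset\X^r(M)$ be the open set of fields with exactly two singularities, both hyperbolic.

\begin{lem}\label{compact}
Let $Y_n\to Y$ in $\Y^r$, and let $\gamma_n$ be a path of $Y_n$ of length $L$. Then a subsequence of $(\gamma_n)$ converges uniformly to a path of $Y$ of length $L$.
\end{lem}

\begin{proof}
A subsequence converges by Ascoli's theorem. Away from the saddles, the limit follows trajectories of $Y$ with unit speed. We must check that it does not rest at a saddle.

Use coordinates $w$ centered at the corresponding saddle of $Y_n$. There is a quadratic form $Q$ with $Y_n\cdot Q\ge c|w|^2$ and $|Y_n|\le C|w|$ on a fixed neighborhood, uniformly for large $n$. Along a path in this neighborhood, $dQ/d\ell\ge c'|Q|^{1/2}$. Hence, in each visit to the neighborhood, the path spends length $O(\rho)$ within distance $\rho$ of the saddle.
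\end{proof}

\begin{lem}\label{circuit}
If $Y\in\Y^r$ has a circuit, then $Y$ is a $C^r$--limit of fields with periodic trajectories.
\end{lem}

\begin{proof}
If $Y$ has no periodic trajectory, it has a closed chain of distinct saddle connections. Put a short transversal segment across each of them. At a saddle, any stable separatrix and any unstable separatrix bound a hyperbolic sector. So the crossing points form a cycle, and Lemma \ref{cycle} applies.
\end{proof}

\begin{lem}\label{unique}
Let $Y\in\Y^r$ have no circuit. Then $Y$ has exactly one quasiminimal set $N$, and $N$ is the limit set of every half--infinite path. If an open set $V$ meets $N$, there is $L$ such that every path of length $L$, of every field close enough to $Y$, meets $V$.
\end{lem}

\begin{proof}
A path cannot visit a saddle twice. So a half--infinite path ends with a semitrajectory that does not converge to a saddle. By Theorem \ref{limit}, its limit set is a quasiminimal set, and by Theorem \ref{markley} there is only one. If the last assertion failed, Lemma \ref{compact} and a diagonal argument would give an infinite path of $Y$ that avoids $V$.
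\end{proof}

\begin{lem}\label{open}
For $\xi\in H^1(M;\R)$, the set of $Y\in\Y^r$ such that $\xi>0$ on $A(Y)$ is open.
\end{lem}

\begin{proof}
Represent $\xi$ by a closed $1$--form $\eta$. If $\xi>0$ on $A(Y)$, there is $L$ such that $\int_\gamma\eta>1$ for every path $\gamma$ of $Y$ of length $L$. By Lemma \ref{compact}, the same holds for every field $Y'$ near $Y$. Cutting long paths into pieces of length $L$ gives $\xi\ge1/L$ on $A(Y')$.
\end{proof}

\section{Transverse measures}

The aim of this section is the following description of the fields that have an asymptotic cycle in a rational plane.

\begin{pro}\label{toral}
Let $Y\in\Y^r$ have no circuit. Suppose that $\xi_0(a)=0$ for some $a\in A(Y)$ and some non--zero $\xi_0\in H^1(M;\Z)$. Then there are a transversal circle $C$, a continuous monotone map $H:C\to\R/\Z$ of degree one, an irrational number $\alpha$, and points $\theta_1,\theta_2\in\R/\Z$ such that
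\begin{equation}\label{rot}
P(x)\text{ is defined and }H(P(x))=H(x)+\alpha\quad\text{whenever }H(x)\notin\{\theta_1,\theta_2\}.
\end{equation}
\end{pro}

Fix $Y$ and $a$ as in the proposition, and start with any transversal circle $C$ that meets $N$. By Lemma \ref{unique}, $P$ is defined off the finite set $D$ of last intersections of stable separatrices with $C$. Likewise $P^{-1}$ is defined off a finite set.

Choose finite families $\mathcal F_n$ of paths, with repetitions allowed, such that each path in $\mathcal F_n$ has length at least $n$ and
\[
\frac1{L_n}\sum_{\gamma\in\mathcal F_n}[\gamma]\to a,\qquad L_n=\sum_{\gamma\in\mathcal F_n}\ell(\gamma).
\]
Give mass $1/L_n$ to each intersection of these paths with $C$, and let $\mu$ be a weak$^*$ limit of the resulting measures. It is finite, and it is non--zero by Lemma \ref{unique}.

The measure $\mu$ has no atom. Indeed, an atom at $z$ would give subpaths, of length bounded above and below, with both ends arbitrarily close to $z$. By Lemma \ref{compact} there would then be a circuit. It is also $P$--invariant: for a compact interval $I\subset\operatorname{dom}(P)$, the numbers of visits of a path to $I$ and to $P(I)$ differ by at most one.

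Cut $C$ at a point $c_*$ and put $H(x)=\mu[c_*,x]$. Removing $D$, $c_*$ and $P^{-1}(c_*)$ leaves finitely many open intervals $I_k$. By invariance,
\[
H(P(x))=\sigma_kH(x)+b_k\qquad(x\in I_k),
\]
where $\sigma_k=\pm1$ is the orientation of $P|_{I_k}$. The group
\[
\Pi=\{\xi(a):\xi\in H^1(M;\Z)\}\subset\R
\]
is finitely generated. It has rank at most two, because $\xi_0(a)=0$.

\begin{lem}\label{periods}
After adding a constant to $H$, all the $b_k$ belong to $\Pi$.
\end{lem}

\begin{proof}
Let $\lambda$ be a loop made of return arcs and of segments of $C\setminus\{c_*\}$, with an even number of orientation--reversing arcs. Choose the arcs off the countably many paths in the families $\mathcal F_n$. The loop is two--sided, so intersection with it defines a class $\xi_\lambda\in H^1(M;\Z)$.

The paths cross $\lambda$ only in its segments, and each closing geodesic contributes a bounded amount to the intersection number. Therefore $\xi_\lambda(a)$ is the sum of the increments of $H$ along the segments, with a sign that changes after each orientation--reversing arc.

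If $\sigma_k=1$, use one arc from $x\in I_k$ to $P(x)$ and the segment back to $x$. This gives $b_k\in\Pi$. If $\sigma_k=\sigma_l=-1$, use arcs starting at $x\in I_k$ and $x'\in I_l$. This gives
\[
\bigl(H(x)-H(P(x'))\bigr)-\bigl(H(x')-H(P(x))\bigr)=b_k-b_l\in\Pi .
\]
Finally, if some $\sigma_l$ equals $-1$, replace $H$ by $H-b_l/2$.
\end{proof}

Call $x$ \emph{typical} if all its forward iterates lie in $\bigcup I_k$ and every one--sided neighborhood of $x$ has positive measure. Almost every point is typical, $P$ preserves the set of typical points, and $H$ is injective on this set.

\begin{lem}\label{orient}
There is an open interval $Z\subset C$ with $\mu(Z)>0$ such that every return to $Z$ of a typical point of $Z$ preserves orientation.
\end{lem}

\begin{proof}
For typical $x$, let $\epsilon_n(x)=\pm1$ be the orientation of $P^n$ at $x$, and put
\[
w_n(x)=\epsilon_n(x)H(P^n(x))-H(x).
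\]
If $P^n(x)\in I_k$, then $w_{n+1}-w_n=\epsilon_{n+1}b_k$. So $w_n\in\Pi$, and the $w_n$ are uniformly bounded. The pair $(w_n,\epsilon_n)$ determines $P^n(x)$, and $P$ has no periodic point. Hence the sequence $(w_n(x))_n$ takes each value at most twice.

Since $\Pi$ has rank at most two, there is a homomorphism $\phi:\Pi\to\R$ such that $w\mapsto(w,\phi(w))$ embeds $\Pi$ as a discrete subgroup of $\R^2$. Put $z_n=\phi(w_n)$ and $\beta=\max_k|\phi(b_k)|$. Then:
\begin{itemize}
\item[(i)] $|z_{n+1}-z_n|\le\beta$;
\item[(ii)] $z_{n+m}(x)=z_n(x)+\epsilon_n(x)\,z_m(P^n(x))$;
\item[(iii)] for each $T$, the number of $n\ge0$ with $|z_n(x)|\le T$ is bounded independently of $x$.
\end{itemize}

Choose a typical $x$ for which the number of $n$ with $|z_n(x)|\le\beta$ is largest, and let $n_0$ exceed all these $n$. Replacing $\phi$ by $-\phi$ if necessary, assume that $z_{n_0}(x)>0$. Let $Z$ be an open interval around $x$ whose points follow the same intervals $I_k$ as $x$ for $n_0$ steps.

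For typical $y\in Z$ we have $z_n(y)=z_n(x)$ for $n\le n_0$. By maximality, $|z_n(y)|>\beta$ for all $n\ge n_0$. By (i), it follows that $z_n(y)>0$ for all $n\ge n_0$.

Suppose that $P^n(y)\in Z$ and $\epsilon_n(y)=-1$. Applying the last conclusion to both $y$ and $P^n(y)$, and using (ii), we get
\[
0<z_{n+m}(y)=z_n(y)-z_m(P^n(y))<z_n(y)\qquad(m\ge n_0).
\]
This contradicts (iii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{toral}]
Take a typical $x\in Z$ that returns to $Z$, and let $x'$ be its first return. By Lemma \ref{orient}, the segment between $x$ and $x'$ closes up to a transversal circle. This segment has positive measure, and the restriction of $\mu$ to it is invariant under its first return map.

We rename this circle $C$, and use $P$ and $D$ for its return map and its set of non--returning points. We now have a non--atomic invariant probability $\mu$ on $C$. Call the components of $C\setminus D$ \emph{branches}. Then $P$ is increasing on every branch of positive measure. Put $H(x)=\mu[c_*,x]\bmod1$, for some $c_*\in C$.

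\medskip
\emph{Step 1: the rotation.} We claim that $P$ preserves the cyclic order of any three points lying in branches of positive measure. Otherwise, a thin neighborhood of $C$ and of the three return arcs would be an orientable surface with Euler characteristic $-3$ and connected boundary, hence of genus two. Its mod $2$ intersection form is non--degenerate of dimension four. So it would carry all of $H_1(M;\Z/2)$, and $M$ would be orientable.

Let $x,y$ lie in branches of positive measure. By the claim and by invariance, $\mu(x,y)\le\mu(P(x),P(y))$ and $\mu(y,x)\le\mu(P(y),P(x))$. The two left sides add up to $1$, and so do the two right sides. Hence equality holds, and $H\circ P-H$ equals one constant $\alpha$ on all these branches. If $\alpha$ were rational, almost every point would be periodic. So $\alpha$ is irrational.

\medskip
\emph{Step 2: the exceptional fibers.} Every branch of measure zero lies in a fiber of $H$ over $H(D)$. It remains to show that $m=\#H(D)$ is at most two. Suppose that $m\ge3$. There are $m$ branches of positive measure and $\#D-m$ of measure zero. Moreover, $\#D$ equals four minus the number of saddle connections that miss $C$.

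Call $c\in D$ \emph{special} if it is the only point of $D$ in its fiber and the one--sided limits $P(c-)$ and $P(c+)$ differ. For special $c$, these limits bound an open arc in the fiber over $H(c)+\alpha$. This arc misses the images of the branches of positive measure. Since $P$ is onto up to a finite set, the arc contains the image of a branch of measure zero. Different special points give different branches. So there are at most $\#D-m$ special points.

Suppose that $\#D=4$. Then every unstable separatrix meets $C$. The two sides of each $c\in D$ follow different unstable separatrices, so $P(c-)\ne P(c+)$. There are therefore two special points if $m=3$, and four if $m=4$. Both cases contradict the bound.

Suppose that $\#D=3$, so that $m=3$. Exactly one connection misses $C$, and it joins distinct saddles because there is no circuit. Both unstable separatrices of its terminal saddle meet $C$. The other stable separatrix of this saddle then gives a special point. This again contradicts the bound.
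\end{proof}

\section{$C^r$--closing results in genus four}

The next proposition holds on any surface. It makes no assumption about the trajectories that start in the two exceptional fibers.

\begin{pro}\label{two}
Suppose that $Y\in\X^r(M)$ has a transversal circle satisfying \eqref{rot}, with $H$ continuous, monotone and of degree one, and $\alpha$ irrational. Then $Y$ is a $C^r$--limit of fields with periodic trajectories.
\end{pro}

\begin{proof}
If $\theta_2-\theta_1\in\Z\alpha$, we exchange the two points if necessary and normalize so that $\theta_1=0$ and $\theta_2=k\alpha$ with $k\ge0$. Otherwise we normalize so that $\theta_1=0$ and put $k=0$. Let $p_n/q_n$ be the convergents of $\alpha$ and let $\delta_n=q_n\alpha-p_n$. Let $J^n_j$ be the short closed arc between $j\alpha$ and $j\alpha-\delta_n$.

\medskip
\emph{Step 1: a free tower.} We claim that, for infinitely many $n$,
\begin{equation}\label{free}
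\theta_1,\theta_2\notin J^n_j\qquad(k<j<q_n).
\end{equation}
For $0<i<q_n$, the distance from $i\alpha$ to $0$ exceeds $|\delta_n|$. So these arcs never contain $0$ or $k\alpha$. This leaves the case $\theta_2\notin\Z\alpha$.

In that case, suppose that \eqref{free} fails for both $n$ and $n+1$. Then
\[
\theta_2=j\alpha-s\delta_n=i\alpha-s'\delta_{n+1},
\]
with $0<j<q_n$, $0<i<q_{n+1}$ and $0<s,s'<1$. Hence $(j-i)\alpha-l=s\delta_n-s'\delta_{n+1}$ for some $l\in\Z$. Write $(j-i,l)=u(q_n,p_n)+v(q_{n+1},p_{n+1})$ with $u,v\in\Z$. Since $\delta_n$ and $\delta_{n+1}$ have opposite signs,
\[
0<u|\delta_n|-v|\delta_{n+1}|<|\delta_n|+|\delta_{n+1}|,\qquad -q_{n+1}<uq_n+vq_{n+1}<q_n .
\]
The first condition excludes $u\ge1,\ v\le-1$ and $u\le0,\ v\ge0$. The second excludes $u\ge1,\ v\ge0$ and $u\le0,\ v\le-1$. No case remains, so the claim holds.

\medskip
\emph{Step 2: the twist.} All but countably many fibers of $H$ are single points. Choose such a point $z$, and an open interval $B\ni z$ such that $H(\overline B)$ avoids $0,\alpha,\dots,k\alpha$. Take an arbitrarily small twist $g_t$ at $z$ in $B$. There are $c>0$ and an open arc $O\ni H(z)$ such that, whenever $H(y)\in O$, the map $g_1$ increases $H(y)$ by at least $c$ and $g_{-1}$ decreases it by at least $c$.

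Fix $j_0>k$ with $j_0\alpha\in O$. Take $n$ satisfying \eqref{free}, so large that $q=q_n>j_0$, $|\delta_n|<c$ and $J^n_{j_0}\subset O$. We assume that $\delta=-\delta_n>0$. The other case is the same, with $t\le0$.

Choose a point $x$ which is a whole fiber of $H$, with $\tau=H(x)$ so close to $0$ and so placed that:
\begin{itemize}
\item $\tau+j\alpha\notin H(\overline B)\cup\{\theta_1,\theta_2\}$ for $0\le j\le k$;
\item $\tau+J^n_j$ avoids $\theta_1$ and $\theta_2$ for $k<j<q$;
\item $\tau+J^n_{j_0}\subset O$.
\end{itemize}
For $t\in[0,1]$ put $x_0(t)=x$. Define $x_{j+1}(t)=g_t(P(x_j(t)))$ as long as $H(x_j(t))\notin\{\theta_1,\theta_2\}$. Write
\[
H(x_j(t))=\tau+j\alpha+e_j(t),
\]
where $e_j(t)\ge0$ is the sum of the increments of $H$ caused by $g_t$. Then $e_j=0$ for $j\le k$, and $e_j$ is nondecreasing in $j$. If $j<q$ and $e_j(t)\le\delta$, our choices ensure that $x_{j+1}$ is defined and continuous near $t$.

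The set of $t$ for which $x_q(t)$ is defined and $e_q(t)<\delta$ is open and contains $0$. It does not contain $1$, for otherwise $e_{j_0}(1)\ge c>\delta$. Let $t_*$ be the least parameter outside this set. By induction on $j$ and continuity, $x_j(t_*)$ is defined and $e_j(t_*)\le\delta$ for all $j\le q$. Therefore $e_q(t_*)=\delta$, and
\[
H(x_q(t_*))=\tau+q\alpha+\delta=\tau\pmod 1 .
\]
Thus $x_q(t_*)=x$, and $Y^{t_*}$ has a periodic trajectory.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $\mathcal O^r$ be the interior of the set of fields in $\Y^r$ that have no periodic trajectory. It is an open subset of a separable Fr\'echet space, so it has countably many components. Let $\mathcal W$ be one of them.

By Lemma \ref{circuit}, no $Y\in\mathcal W$ has a circuit. Let $\xi\in H^1(M;\Z)$ be non--zero. By Propositions \ref{toral} and \ref{two}, $\xi$ does not vanish anywhere on $A(Y)$, for any $Y\in\mathcal W$. As $A(Y)$ is convex, $\xi$ has one sign on it. By Lemma \ref{open} and connectedness, this sign is the same for all $Y\in\mathcal W$.

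Two non--zero vectors which are not positively proportional are strictly separated by an integral linear form. Hence all the sets $A(Y)$, $Y\in\mathcal W$, lie in a single ray, and this ray lies in no rational plane. Let $\mathcal E$ consist of these rays, for all components $\mathcal W$ and all $r$. This family is countable.

Now let $X$ be as in the theorem, with $A(X)$ contained in no ray of $\mathcal E$. Then $X\notin\mathcal O^r$, so there are fields $Y_n\to X$ with periodic trajectories. Traversed repeatedly, these trajectories are arbitrarily long paths. Let $p$ belong to the quasiminimal set of $X$. By Lemma \ref{unique}, the periodic trajectories meet any given neighborhood of $p$ once $n$ is large. Hence $X$ is closable at $p$.
\end{proof}

\end{document}
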